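# A short proof of the Chialastri–Sanders energy estimates for Gaussian states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chialastri and Sanders proved that a positive finite-energy Gaussian perturbation of the massive Minkowski vacuum is quasi-equivalent to the vacuum, and that three functions of its modular Hamiltonian are bounded in terms of the energy. Their proof uses the Araki–Yamagami theorem and three operator inequalities. We give a direct proof that uses none of these. Quasi-equivalence comes from averaging coherent states, and each bound comes from a one-line identity. The resulting constants are optimal. We also shorten the proof of their estimates for an arbitrary reference state, and remove the positivity assumption from the energy estimates.

## 1. Setting and results

### 1.1 Notation

We follow the conventions of [CS]. Let $D$ be a real vector space with an antisymmetric form $\sigma$, possibly degenerate. Its Weyl algebra $\mathcal W$ is generated by unitaries satisfying $W(f)W(g)=e^{-i\sigma(f,g)/2}W(f+g)$. An inner product $\mu$ with $\sigma(f,g)^2\le\mu(f,f)\mu(g,g)$ defines a Gaussian state by $\omega(W(f))=e^{-\mu(f,f)/4}$.

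Two states are *quasi-equivalent* if, for their GNS representations, the map $\pi_1(w)\mapsto\pi_2(w)$ extends to a $*$-isomorphism $\pi_1(\mathcal W)''\to\pi_2(\mathcal W)''$. This agrees with the definition by subrepresentations [D, §5.3].

Fix a reference inner product $\mu_0$ with state $\omega_0$. Let $\mathcal K_{\mathbb R}$ be the $\mu_0$-completion of $D$, and let $\mathcal K$ be its complexification, with inner product $\langle\cdot,\cdot\rangle$ linear in the second argument. The polarisation operator $R_0$ is defined by $\langle f,R_0g\rangle=\sigma(f,g)$. We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert–Schmidt norms.

A bounded operator $\delta\ge0$ on $\mathcal K_{\mathbb R}$ defines $\mu_\delta(f,g)=\langle f,(1+\delta)g\rangle$ and a Gaussian state $\omega_\delta$. Throughout, put
$$
A=(1+\delta)^{1/2},\qquad S=iR_0,\qquad T=A^{-1}SA^{-1},\qquad t=\operatorname{tr}\delta .
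$$
Both $S$ and $T$ are self-adjoint contractions that anticommute with complex conjugation. As in [CS], we identify the $\mu_\delta$-completion of $D$ with $\mathcal K_{\mathbb R}$ by $f\mapsto Af$. The polarisation operator of $\mu_\delta$ is then $R_\delta=-iT$.

If $\delta$ is injective, so are $1\pm T=A^{-1}(\delta+1\pm S)A^{-1}$. Whenever $1\pm T$ are injective, the one-particle modular Hamiltonian $K_\delta$ exists and is given by the standard formula [L, Prop. 2.4]
$$
\tanh(K_\delta/2)=T. \tag{0}
$$
Indeed, the Tomita operator sends $(1+T)^{1/2}Au$ to $(1+T)^{1/2}A\bar u$. The latter has norm $\|(1-T)^{1/2}Au\|$, so $e^{-K_\delta}=(1-T)(1+T)^{-1}$.

For the **Minkowski vacuum** of mass $m>0$,
$$
\mathcal K_{\mathbb R}=L^2(\mathbb R^n,\mathbb R)^{\oplus2},\qquad R_0=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad\text{so}\quad S^2=1 .
$$
Let $h=(m^2-\nabla^2)^{1/2}\ge m$ act on both components. We say that $\delta$ has *finite energy* if $C=h^{1/2}\delta h^{1/2}$ is trace class, that is, if $\delta=h^{-1/2}Ch^{-1/2}$ with $C$ trace class. The energy is $E=\frac14\operatorname{tr}C$.

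### 1.2 Results

The main theorem is [CS, Theorem 4.2], stated here with improved constants.

**Theorem 1.** *Let $\omega_0$ be the Minkowski vacuum of mass $m>0$. Let $\delta\ge0$ be bounded and injective, with finite energy $E$, and put $\varepsilon=E/m$. Then $\omega_\delta$ is quasi-equivalent to $\omega_0$, and*
$$
\big\|i\coth(K_\delta/2)-R_0^{-1}\big\|_1\le4\varepsilon, \tag{1}
$$
$$
\big\|1/\cosh(K_\delta/2)\big\|_2^2\le8\varepsilon, \tag{2}
$$
$$
\big\|1/\sinh(K_\delta/2)\big\|_2^2\le8\varepsilon(1+\varepsilon). \tag{3}
$$

The right-hand sides in [CS] are $8\varepsilon$, $8\varepsilon$ and $16\varepsilon(1+8\varepsilon)$.

In [CS] these bounds are deduced from estimates for an arbitrary reference state [CS, Theorem 3.7]. We do not need those for Theorem 1, but we prove them too.

**Theorem 2.** *Let $\omega_0$ be any Gaussian state and let $\delta\ge0$ be trace class. Then*
$$
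\Big\|\sqrt{1+R_\delta^2}-\sqrt{1+R_0^2}\Big\|_2^2\le2t. \tag{4}
$$
*If $R_0$ has a bounded inverse, of norm $M$, then also*
$$
\big\|R_\delta^{-1}-R_0^{-1}\big\|_1\le Mt, \tag{5}
$$
$$
\Big\|R_\delta^{-1}\sqrt{1+R_\delta^2}-R_0^{-1}\sqrt{1+R_0^2}\Big\|_2^2\le M^2(4t+2t^2). \tag{6}
$$

The right-hand sides in [CS] are $2t$, $2Mt$ and $M^2(4t+8t^2)$. Substituting (0) gives [CS, Corollary 3.9].

### 1.3 Previous work and what is new

To my knowledge, [CS] contains the only earlier proof of these estimates. The two proofs of Theorem 1 compare as follows.

| Conclusion | Input in [CS] | Here |
|---|---|---|
| Quasi-equivalence | Araki–Yamagami theorem; Powers–Størmer inequality | A Gaussian average |
| (1) | Operator AM–GM inequality; van Hemmen–Ando inequality | Expansion of $AXA-X$ |
| (2) | Powers–Størmer and van Hemmen–Ando inequalities | Trace of identity (8) |
| (3) | The two preceding bounds | Trace of identity (9) |

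The largest saving is the Araki–Yamagami theorem [AY], whose proof fills a 56-page paper. Longo [L] gave a modular-theoretic criterion, and Caminiti, Capeccia and Sorce [CCS] recently reproved the full theorem by canonical purification. For a Fock reference state one could instead invoke the number-operator criterion for normality [BR, §5.2.3], or the classification of normal Gaussian states [BJS]. All of these are substantial necessary-and-sufficient criteria. We prove only the sufficient condition that is needed, and we prove it directly.

Mixtures of coherent states go back to Glauber [G] and Sudarshan [Su], and averaging over Gaussian displacements is the classical noise channel of quantum information theory [HW]. It is also known that trace-class perturbations preserve quasi-equivalence; see the discussion and references in [CS, §3]. The contributions here are:

- the short proof of Theorem 1 in Section 2, whose quasi-equivalence argument works for every Gaussian reference state;
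- the improved bounds (1), (3), (5) and (6), and the optimality of the constants in Theorem 1;
- the extension of (1)–(3) to perturbations that are not positive.

Section 2 uses elementary facts about trace-class operators and Gaussian random variables, together with the following two textbook facts.

**(F) The Fock form of a Gaussian state** [KW, §3.2; BR, §5.2.1]. Let $\kappa=(1+S)^{1/2}$, so that $\operatorname{Re}\langle\kappa f,\kappa g\rangle=\langle f,g\rangle$ on $\mathcal K_{\mathbb R}$. The GNS representation $\pi$ of $\omega_0$ acts on the Fock space $\mathcal F$ over $\overline{\kappa\mathcal K}$ by $\pi(W(f))=W_F(\kappa f)$. Its cyclic vector is the Fock vacuum $\Omega$. The Fock Weyl operators $W_F(k)$ are strongly continuous in $k$ and satisfy
$$
W_F(k)^*W_F(l)W_F(k)=e^{-i\operatorname{Im}\langle l,k\rangle}W_F(l).
$$

**(N) Amplification and restriction** [D, Appendix A]. If $\mathcal L$ is a closed invariant subspace for a multiple $1\otimes\pi$ of $\pi$, then $x\mapsto(1\otimes x)|_{\mathcal L}$ is a normal $*$-homomorphism of $\pi(\mathcal W)''$ onto the von Neumann algebra generated by the subrepresentation on $\mathcal L$.

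## 2. Proof of Theorem 1

When $\delta\ge0$ is trace class, let $d_j$ be its nonzero eigenvalues, with orthonormal eigenvectors $e_j\in\mathcal K_{\mathbb R}$.

**Proposition 3.** *For any Gaussian state $\omega_0$ and any trace-class $\delta\ge0$, the states $\omega_\delta$ and $\omega_0$ are quasi-equivalent.*

*Proof.* For $\xi\in\mathcal K_{\mathbb R}$ put $\psi_\xi=W_F(-i\kappa\xi)\Omega$. By (F), this unit vector depends continuously on $\xi$, we have $\psi_0=\Omega$, and
$$
\langle\psi_\xi,\pi(W(f))\psi_\xi\rangle=e^{i\langle f,\xi\rangle}\,\omega_0(W(f)).
$$
Now let $\xi=\sum_j(d_j/2)^{1/2}\gamma_je_j$, where the $\gamma_j$ are independent standard real Gaussian variables. Since $\sum_jd_j<\infty$, the series converges almost surely in $\mathcal K_{\mathbb R}$. We have $\mathbb E\,e^{i\langle f,\xi\rangle}=e^{-\langle f,\delta f\rangle/4}$, and therefore
$$
\omega_\delta(w)=\mathbb E\,\langle\psi_\xi,\pi(w)\psi_\xi\rangle\qquad(w\in\mathcal W).
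$$
So $\omega_\delta$ is the vector state of $\Psi=\psi_\xi\in L^2(\mathbb P;\mathcal F)$ in the representation $1\otimes\pi$. Its GNS representation is the restriction of $1\otimes\pi$ to the cyclic subspace $\mathcal L$ generated by $\Psi$. By (N), it remains to show that $x\mapsto(1\otimes x)|_{\mathcal L}$ is injective.

First, $\xi$ lies in every neighbourhood of $0$ with positive probability. Indeed, $\xi$ takes values in a separable space, so for every $r>0$ some open ball of radius $r$ has positive probability. An independent copy $\xi'$ then satisfies $\mathbb P(\|\xi-\xi'\|<2r)>0$, and $\xi-\xi'$ has the law of $\sqrt2\,\xi$.

Suppose that $(1\otimes x)|_{\mathcal L}=0$, and let $w\in\mathcal W$. Then $x\pi(w)\psi_\xi=0$ almost surely, hence for values of $\xi$ arbitrarily close to $0$. By continuity, $x\pi(w)\Omega=0$. Since $\Omega$ is cyclic, $x=0$. ∎

**Lemma 4.** *If $\delta\ge0$ is trace class and $X$ is bounded, then $\|AXA-X\|_1\le t\|X\|$.*

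*Proof.* Write $A=1+a$, so that $a\ge0$ and $2a+a^2=\delta$. Then
$$
\|AXA-X\|_1=\|aX+Xa+aXa\|_1\le\big(2\|a\|_1+\|a\|_2^2\big)\|X\|=t\|X\|.\qquad∎
$$

*Proof of Theorem 1.* We have $\delta=h^{-1/2}Ch^{-1/2}$ with $C\ge0$ and $h\ge m$, so
$$
t\le m^{-1}\operatorname{tr}C=4\varepsilon. \tag{7}
$$
Proposition 3 now gives quasi-equivalence.

Since $S^2=1$, we have $\coth(K_\delta/2)=T^{-1}=ASA$ and $R_0^{-1}=iS$. By Lemma 4, the left side of (1) is $\|ASA-S\|_1\le t\le4\varepsilon$.

Again since $S^2=1$, we have $T(1+\delta)T=A^{-2}$ and $T^{-2}=AS(1+\delta)SA$. Rearranging these and using (0),
$$
\frac1{\cosh^2(K_\delta/2)}=1-T^2=\delta(1+\delta)^{-1}+T\delta T, \tag{8}
$$
$$
\frac1{\sinh^2(K_\delta/2)}=T^{-2}-1=\delta+AS\delta SA. \tag{9}
$$
Each term on the right of (8) is positive with trace at most $t$. With (7), this proves (2).

The trace of (9) is $2t+\operatorname{tr}(S\delta S\delta)$. The trivial bound $\operatorname{tr}(S\delta S\delta)\le t^2$ already gives a better estimate than the one in [CS].

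For the optimal constant, note that $\langle e_j,Se_j\rangle=0$ because $R_0$ is antisymmetric. For $j\ne k$ we have $d_jd_k\le\frac14(d_j+d_k)^2\le\frac t4(d_j+d_k)$. Hence, by symmetry and Bessel's inequality,
$$
\operatorname{tr}(S\delta S\delta)=\sum_{j\ne k}d_jd_k\,|\langle e_j,Se_k\rangle|^2\le\frac t2\sum_jd_j\sum_k|\langle e_j,Se_k\rangle|^2\le\frac{t^2}2 .
$$
By (7), $2t+t^2/2\le8\varepsilon(1+\varepsilon)$. This proves (3). ∎

This completes the proof of the main theorem. The remaining sections are not needed for it.

## 3. Proof of Theorem 2

Since $R_\delta^{-1}=AR_0^{-1}A$, inequality (5) is Lemma 4 with $X=R_0^{-1}$.

Since $S=ATA$, the same lemma with $X=T$ gives $\|S-T\|_1\le t$. Put
$$
P=\sqrt{1-S^2}=\sqrt{1+R_0^2},\qquad Q=\sqrt{1-T^2}=\sqrt{1+R_\delta^2}.
$$
Then $Q^2-P^2=S(S-T)+(S-T)T$ has trace norm at most $2t$.

We now use the eigenvector argument of Powers and Størmer [PS], which we give in full. The operator $Q-P$ is compact, because $T-S$ is compact and $\sqrt{1-x^2}$ is a uniform limit of polynomials on $[-1,1]$. Let $\lambda_j$ be its nonzero eigenvalues, with orthonormal eigenvectors $v_j$. Since $P,Q\ge0$, we have $|\lambda_j|\le\langle v_j,(Q+P)v_j\rangle$. Using $Q^2-P^2=Q(Q-P)+(Q-P)P$, we obtain
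$$
\sum_j\lambda_j^2\le\sum_j|\lambda_j|\,\langle v_j,(Q+P)v_j\rangle=\sum_j\big|\langle v_j,(Q^2-P^2)v_j\rangle\big|\le2t .
$$
This is (4).

Finally, as in [CS], write
$$
R_\delta^{-1}Q-R_0^{-1}P=(R_\delta^{-1}-R_0^{-1})Q+R_0^{-1}(Q-P).
$$
By (4), (5) and $\|Q\|\le1$, its Hilbert–Schmidt norm is at most $M(t+\sqrt{2t})$. Since $(t+\sqrt{2t})^2\le2t^2+4t$, this gives (6). ∎

## 4. Complements

### 4.1 The constants in Theorem 1 are optimal

**Proposition 5.** *For each $\varepsilon>0$, the right sides of (1) and (3) cannot be lowered. The constant $8$ in (2) cannot be replaced by a smaller constant independent of $\varepsilon$.*

*Proof.* Let $(u_j)_{j\ge0}$ be the real Hermite basis of $L^2(\mathbb R^n)$, dilated so that $\langle u_0,hu_0\rangle$ is close to $m$. Let $b=\sum_jp_j|u_j\rangle\langle u_j|$, with all $p_j>0$ and $\sum_jp_j=1$. We can choose the dilation, and then the weights, so that both $p_0$ and
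$$
c=m^{-1}\sum_jp_j\langle u_j,hu_j\rangle
$$
are as close to $1$ as we wish.

Take $\delta=\frac t2(b\oplus b)$ with $t=4\varepsilon/c$. This operator is injective, has energy $m\varepsilon$, and commutes with $S$. Thus $T^{-1}=(1+\delta)S$, and the left sides of (1), (2) and (3) are, respectively,
$$
t,\qquad\operatorname{tr}\big(1-(1+\delta)^{-2}\big)\ge\frac{2t}{(1+t)^2},\qquad\operatorname{tr}(2\delta+\delta^2)\ge2t+\tfrac12p_0^2t^2 .
$$
Let $c,p_0\to1$. For (2), then let $\varepsilon\to0$. ∎

### 4.2 Positivity is unnecessary

Let $\delta$ be a self-adjoint trace-class operator on $\mathcal K_{\mathbb R}$, with $1+\delta$ injective and $1+\delta+S\ge0$. The last condition says that $\mu_\delta$ defines a state. Complex conjugation gives $1+\delta-S\ge0$ as well. So $1+\delta$ is positive, and it has a bounded inverse because $\delta$ is compact. Define $A$ and $T$ as before; again $\|T\|\le1$.

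**Proposition 6.** *For such $\delta$, the state $\omega_\delta$ is quasi-equivalent to $\omega_0$. If moreover $\omega_0$ is the Minkowski vacuum, $\delta$ has finite energy, and $1+\delta+S$ is injective (so that $K_\delta$ exists), then (1)–(3) hold.*

*Proof.* Split $\delta=\delta_+-\delta_-$ into its positive and negative parts. Then $\mu_{\delta_+}$ is a positive trace-class perturbation of $\mu_0$. It is also such a perturbation of $\mu_\delta$, by the operator $A^{-1}\delta_-A^{-1}$. Two applications of Proposition 3 give quasi-equivalence.

Now assume the additional hypotheses, so that $S^2=1$. Write $X^\circ=\frac12(X+SXS)$; this operation preserves traces. The operator $a=A-1=\delta(1+A)^{-1}$ is trace class.

The inequality $T^{-2}\ge1$ is equivalent to $(SAS)^2\ge A^{-2}$. The square root is operator monotone, so $SAS\ge A^{-1}$. Therefore
$$
a^\circ\ge\tfrac12(A+A^{-1})-1\ge0,\qquad\delta^\circ=2a^\circ+(a^2)^\circ\ge0 .
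$$
Since $S$ commutes with $h$, the positive operator $\delta^\circ$ has the same trace and the same energy as $\delta$. Thus (7) still holds. Moreover,
$$
\|T^{-1}-S\|_1=\|2a^\circ S+aSa\|_1\le2\operatorname{tr}a+\operatorname{tr}a^2=t,
$$
which proves (1).

In particular $T^{-2}-1$ is compact, so $T^{-1}$ has an orthonormal eigenbasis $(v_j)$. Write the absolute values of its eigenvalues as $1+r_j$, with $r_j\ge0$. Since $\|S\|=1$,
$$
\sum_jr_j\le\sum_j\big|\langle v_j,(T^{-1}-S)v_j\rangle\big|\le t .
$$
Complex conjugation pairs each eigenvalue with its negative, so each $r_j$ occurs at least twice and hence $r_j\le t/2$. The left sides of (2) and (3) are therefore
$$
\sum_j\big(1-(1+r_j)^{-2}\big)\le2t\qquad\text{and}\qquad\sum_j(2r_j+r_j^2)\le2t+\tfrac12t^2 .
$$
Now apply (7). ∎

In finite dimensions, $\sum_jr_j\le t$ is the known bound on the sum of the symplectic eigenvalues of a positive matrix by half its trace; see [BJ].
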